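\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ball}{\mathbb B}
\newcommand{\D}{\mathcal D}
\newcommand{\Lc}{\mathcal L}
\newcommand{\En}{\mathcal E}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Df}{\mathsf D}
\newcommand{\Jm}{\mathsf J}
\newcommand{\Rm}{\mathsf R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Var}{Var}
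\DeclareMathOperator{\diag}{diag}

\title{Precision Estimation for Gaussian Processes\\ from a Single Realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper considers Gaussian processes with precision operator $-\dv(a\nabla)$, where the unknown coefficient $a$ is only assumed to be measurable and uniformly elliptic. Existing guarantees for rough precision operators require a number of replicates that grows with the resolution. We prove that one realization suffices. From its averages on a grid of mesh size $h$, an explicit estimator recovers the precision matrix at coarser resolutions $H$, down to $H=h^{1-o(1)}$, with error $(h/H)^\gamma$, uniformly in $a$. The error is relative in every direction, so the guarantee transfers to the covariance, the Cholesky factors and all kriging variances. Lower bounds show that the exponent is optimal up to a factor of nine, and that no such theorem holds for fourth-order operators. The estimator is a Newton iteration that runs from fine to coarse scales, started from a pilot obtained by homogenization.
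\end{abstract}

\section{Introduction}\label{sec:intro}

This paper studies how much can be learned about the precision operator of a nonstationary Gaussian process from a single realization. We consider the operators $-\dv(a\nabla)$ and assume nothing about $a$ beyond uniform ellipticity. The coefficient may be discontinuous and anisotropic, and it may oscillate at all scales at once, including the scale of the observations. We show that the law of the process at coarser scales can nevertheless be estimated at a polynomial rate, uniformly over the class.

Our starting point is the work of Chen and Sanz-Alonso \cite{CS}. For local elliptic precision operators with rough coefficients and $M$ observation sites, they proved that $N\gtrsim\log^dM$ replicates give $\|\widehat\Omega-\Omega\|/\|\Omega\|\lesssim(\log^d(NM)/N)^{1/2}$. This leaves two basic questions. First, many spatial data sets have no replicates, and in that bound a denser design never compensates for a small $N$. Second, $\Omega$ is ill-conditioned, so a small error relative to $\|\Omega\|$ constrains only the finest scale. It does not imply that $\widehat\Omega$ is positive definite, or that samples and predictions computed from it are accurate. Stronger norms and simulation are among the future directions in \cite{CS}. We answer both questions for second-order operators in divergence form. We also show that the first has a negative answer for the fourth-order operators covered by \cite{CS}.

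The difficulty is that there are at least as many unknowns as observations. The coefficient cannot be recovered uniformly, since a rapidly oscillating coefficient is indistinguishable from its homogenized limit. The large-scale law of the process is a nonlinear, nonlocal function of these unrecoverable details. Our approach is to estimate the effective operator at each scale well enough to linearize this function, and then to correct the estimate with the data at that scale. Each correction essentially squares the error.

\subsection{Related work}

Nonparametric estimation of spatial covariance and precision matrices from replicates has been studied through sparse Cholesky factors \cite{CS,DMRGA,KK} and wavelet compression \cite{HHKS}. The available error bounds vanish only as the number of replicates grows. Consistency from one realization is classical for parametric models, where only some parameters are identifiable \cite{Stein,Zhang}. Nonparametric results rely on smoothness, which makes the process locally stationary; see \cite{AC} for deformed isotropic fields and \cite{AR} for parabolic equations. Models with varying local anisotropy are fitted to single realizations in practice \cite{FLSR}, and effective coefficients of multiscale diffusions can be estimated under scale separation \cite{PS}. To our knowledge, uniform consistency from one realization over all bounded measurable coefficients was not known, at any rate.

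A different line of work learns elliptic operators from pairs of forcings and solutions \cite{CMP,CS2,SO}. In our problem the randomness that drives the process is not observed.

Several of our tools are borrowed. Exponential decay of the precision matrix goes back to \cite{MP,Owhadi} and underlies \cite{CS,SSO}. Our representation of that matrix by edge weights is a relative of the quasi-local tensors of \cite{GP}. The pilot uses the subadditive energies of \cite{DM}, the idea from \cite{AS} that a small subadditivity defect forces approximate homogenization, and the oscillating test functions of \cite{MT}. The correction $2A-A\widehat\Sigma A$ is the Newton--Schulz step, used for debiasing in \cite{JG}. What is new is the iteration across scales and the proof that it converges when every step reuses the same realization.

\subsection{Outline and main contributions}
\begin{itemize}
\item Section \ref{sec:main} states the results and defines the estimator. Theorem \ref{thm:main} is the main result. Corollaries \ref{cor:uses} and \ref{cor:points} cover Cholesky factors, kriging, simulation, and continuous processes observed at scattered points. Theorem \ref{thm:lower} and Proposition \ref{prop:impossible} give lower bounds.
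\item Section \ref{sec:structure} introduces a norm in which entrywise accuracy implies accuracy in every direction.
\item Section \ref{sec:pilot} shows that the pilot is uniformly consistent. The reason is that any coefficient behaves as a locally constant one at most scales.
\item Section \ref{sec:newton} analyzes the Newton step and proves Theorem \ref{thm:main}.
\item Section \ref{sec:lower} proves the lower bounds, and Section \ref{sec:conclusions} discusses what remains open.
\end{itemize}

\subsection{Notation}
Let $\D=(0,1)^d$ with $d\ge2$, and let $[\cdot,\cdot]$ be the pairing of $H^{-1}(\D)$ and $H^1_0(\D)$. An unmarked $\|\cdot\|$ is the Euclidean, spectral or $L^2$ norm. For matrices, $\|\cdot\|_F$ is the Frobenius norm, $\|\cdot\|_{\max}$ the largest absolute entry, $\|\cdot\|_{2\to\infty}$ the largest Euclidean norm of a row, and $\preceq$ the Loewner order. We write $|\cdot|$ for the Frobenius norm of $d\times d$ matrices and for the $\ell^1$ norm on $\Z^d$. Balls are denoted by $\Ball_r(x)$. Constants $C,c>0$, including those in exponents, may change from line to line. Unless stated otherwise, they depend only on $d$, the ellipticity ratio $\Lambda$, and the exponents $\gamma,\mu$ introduced below.

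\section{Main results}\label{sec:main}

\subsection{Precision estimation from one realization}

\begin{assumption}\label{ass:op}
For a known $\Lambda>1$, the precision operator is $\Lc=\Lc_a=-\dv(a\nabla):H_0^1(\D)\to H^{-1}(\D)$. The unknown $a$ belongs to the class $\Ac$ of measurable symmetric matrix fields with $I\preceq a\preceq\Lambda I$.
\end{assumption}

Let $u\sim\Nc(0,\Lc^{-1})$, meaning that the variables $[f,u]$ are centered and jointly Gaussian with covariances $[f,\Lc^{-1}g]$. This is the Gaussian free field in a heterogeneous medium. For $d=2$ it is a nonstationary de Wijs process, the continuum counterpart of the intrinsic autoregression \cite{BM}. It has no point values, so we observe local averages, as suggested in \cite[Section 6]{CS}.

For $k\ge1$, the \emph{cells of level $k$} are the dyadic cubes $Q_i\subset\D$ of side $2^{-k}$, indexed by $i\in V_k=\{1,\dots,2^k\}^d$. Let $\Pi_k$ replace a function by its average on each of them. Define
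\[
(P_kv)_i:=2^{k(1+d/2)}\int_{Q_i}v,\qquad Y_k:=P_ku,\qquad \Sigma_k:=P_k\Lc^{-1}P_k^*,\qquad \Omega_k=\Omega_k(a):=\Sigma_k^{-1}.
\]
For $k\le l$ we have $P_k=P_{k,l}P_l$, where $P_{k,l}$ is a scaled averaging matrix. The data are the single vector $Z:=Y_q$, at resolution $h=2^{-q}$. The target is $\Omega_k$, at resolution $H=2^{-k}$. We use the loss
\[
\err(\widehat\Omega,\Omega):=\|\Omega^{-1/2}\widehat\Omega\,\Omega^{-1/2}-I\|.
\]
Thus $\err\le\epsilon$ means $(1-\epsilon)\Omega\preceq\widehat\Omega\preceq(1+\epsilon)\Omega$. This loss dominates $\|\widehat\Omega-\Omega\|/\|\Omega\|$, and it can be larger by a factor of order $H^{-2}$.

By the De Giorgi--Nash theorem \cite[Chapter 8]{GT} and the Caccioppoli and Poincar\'e inequalities, there is $\alpha=\alpha(d,\Lambda)\in(0,1]$ such that every weak solution of $\dv(a\nabla v)=0$ in $\Ball_R$ satisfies
\begin{equation}\label{eq:DGN}
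\int_{\Ball_r}|\nabla v|^2\le C(r/R)^{d-2+2\alpha}\int_{\Ball_R}|\nabla v|^2,\qquad 0<r\le R.
\end{equation}
For $d=2$ we take $\alpha=\Lambda^{-1/2}$, which is admissible by \cite{PiSp}.

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{ass:op} holds, and let $0<\gamma<(d-2+2\alpha)/6$. There are $q_0$ and $C$, depending only on $d,\Lambda,\gamma$, such that the following holds for $q\ge q_0$ and $1\le k\le q-\log^4q$. For every $a\in\Ac$, with probability at least $1-e^{-q^2/4}$, the estimator of Subsection \ref{ssec:estimator} satisfies
\[
\err\big(\widehat\Omega_k(Z),\Omega_k\big)\le (h/H)^\gamma .
\]
On the same event, this bound holds for $\widehat\Omega_k(Z+e)$ for all $e$ with $\|e\|\le1$. The entries of $\widehat\Omega_k$ vanish for $|i-j|>C\log(H/h)$.
\end{theorem}

In terms of the number $M=h^{-d}$ of observations, one realization determines, to vanishing relative error, a precision matrix of size $M^{1-o(1)}$. The following consequences are proved in Appendix \ref{app:B}.

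\begin{corollary}\label{cor:uses}
Put $\epsilon=(h/H)^\gamma$ and $\widehat\Sigma_k=\widehat\Omega_k^{-1}$. On the event of Theorem \ref{thm:main}:
\begin{enumerate}
\item[(i)] $\err(\widehat\Sigma_k,\Sigma_k)\le2\epsilon$. The conditional variance of any linear functional of $Y_k$, given any set of others, is estimated within a factor $1\pm2\epsilon$.
\item[(ii)] In every ordering of the cells, the Cholesky factorizations $\Omega_k=UU^\top$ and $\widehat\Omega_k=\widehat U\widehat U^\top$ satisfy $\|U^{-1}\widehat U-I\|\le(2dk+4)\epsilon$.
\item[(iii)] The total variation distance between $\Nc(0,\widehat\Sigma_k)$ and $\Nc(0,\Sigma_k)$ is at most $CH^{-d/2}\epsilon$.
\item[(iv)] The operator $\widehat G=H^4P_k^*\widehat\Sigma_kP_k$ satisfies $\|\widehat G-\Lc^{-1}\|_{L^2\to L^2}\le C(\epsilon+H)$. For $H\asymp h^{\gamma/(1+\gamma)}$ this is at most $Ch^{\gamma/(1+\gamma)}$.
\end{enumerate}
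\end{corollary}

The stability in Theorem \ref{thm:main} also covers continuous processes of arbitrary smoothness observed at scattered points. Here $\Delta$ is the Dirichlet Laplacian on $\D$.

\begin{corollary}\label{cor:points}
Fix $m>(d-2)/4$ and let $X=(-\Delta)^{-m}u$. Suppose that one realization of $X$ is observed on a finite set that comes within distance $\mathsf h$ of every point of $\D$. There is an estimator of the covariance operator of $X$ whose error in the $L^2$ operator norm is at most $C\mathsf h^c$ with probability at least $1-C\mathsf h^c$, for every $a\in\Ac$. The constants depend only on $d,\Lambda,m$.
\end{corollary}

\begin{remark}\label{rem:potential}
Let $d\le3$, and suppose that the precision operator is $\Lc_a+V$ with an unknown potential $0\le V\le\Lambda$. Denote its precision matrices by $\Omega^V_k$. The same estimator then satisfies $\|\widehat\Omega_k-\Omega_k^V\|/\|\Omega_k^V\|\le C((h/H)^\gamma+H^2)$ with probability at least $1-Ce^{-q^2/8}$; see Appendix \ref{app:B}. So, in the loss of \cite{CS}, one realization also suffices in the presence of an unknown range parameter.
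\end{remark}

\subsection{Lower bounds}

\begin{theorem}\label{thm:lower}
Let $\bar\gamma=d/2$ if $d\ge3$, and $\bar\gamma=\min\{1,2\Lambda^{-1/2}\}$ if $d=2$. There are $c$ and $k_*$, depending only on $d,\Lambda$, such that for $k_*\le k\le q$,
\[
\inf_{\widehat\Omega}\ \sup_{a\in\Ac}\ \Prob\Big[\err\big(\widehat\Omega(Z),\Omega_k\big)\ge c\,(h/H)^{\bar\gamma}\Big]\ge\frac14 .
\]
\end{theorem}

Consistency therefore requires $H/h\to\infty$, and the two theorems determine the optimal exponent up to a factor of nine. For $d\ge3$ it lies between $(d-2)/6$ and $d/2$, whatever the value of $\Lambda$. For $d=2$ it lies between $\frac13\Lambda^{-1/2}$ and $2\Lambda^{-1/2}$. In the plane, roughness thus rules out the parametric rate once $\Lambda>4$.

The next result explains the form of Assumption \ref{ass:op}.

\begin{proposition}\label{prop:impossible}
Let $d\in\{2,3\}$. There are two distinct operators $H_0^2(\D)\to H^{-2}(\D)$, with energies $\int\nabla^2v:A(x)\nabla^2v$ for smooth uniformly elliptic tensors $A$, whose Gaussian measures are equivalent. The measures with precision operators $-\Delta$ and $-\Delta+1$ are also equivalent.
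\end{proposition}

The first pair satisfies the assumptions of \cite{CS} and has no lower-order terms. In that class, no estimator of the covariance is consistent from a bounded number of realizations, even if they are observed everywhere.

\subsection{The estimator}\label{ssec:estimator}

The construction has three ingredients: a pilot, a localization map and a Newton step. Put $\kappa=\lceil\log^2q\rceil$.

\paragraph{Pilot.} The parameters are a level $k_0$, an integer $n$ and a large frequency $\lambda$. Let $l_t=k_0+t\kappa$. Let $\Xi$ consist of the unit vectors $e_\nu$ and $(e_\nu+e_{\nu'})/\sqrt2$, $\nu<\nu'$. Fix a nonzero $\zeta\in C_c^\infty((0,1)^d)$. For a cell $Q$ and $\xi\in\Xi$, let $w_{Q,\xi}$ be the function $\zeta(x)\cos(\lambda\xi\cdot x)$, dilated and translated to $Q$ and normalized so that $\|\nabla w_{Q,\xi}\|=1$. The variable
\[
X_{Q,\xi}:=[\Pi_q(-\Delta w_{Q,\xi}),u]
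\]
is a linear function of $Z$.

For $0\le t<n$ and $Q$ of level $l_t$, let $S_{Q,\xi}$ be the average of $X_{Q',\xi}^2$ over the cells $Q'\subset Q$ of level $l_{t+1}$. Clip these numbers to $[\Lambda^{-1},1]$, and find the symmetric matrix $b$ with $\xi^\top b\xi=1/S_{Q,\xi}$ for all $\xi\in\Xi$. The Frobenius projection of $b$ onto $\{I\preceq b\preceq\Lambda I\}$ is the value on $Q$ of a coefficient $\widehat a_t\in\Ac$. The pilot is
\[
B_0:=\frac1n\sum_{t=0}^{n-1}\Omega_{k_0}(\widehat a_t).
\]

\paragraph{Localization.} For $i\in V_l$, let $d_i$ be the distance from $i$ to $\Z^d\setminus V_l$. Given a symmetric matrix $B$ and $\rho\ge2$, define $T_\rho B$ as follows. Set to zero the entries with $|i-j|>\rho$. Then, in each row with $d_i>\rho$, reset the diagonal entry so that the row sums to zero. The map $T_\rho$ is linear.

\paragraph{Newton step.} For $k<l$ and a positive definite $A$ indexed by $V_l$, let
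\[
\Gamma_A:=A^{-1}P_{k,l}^\top\big(P_{k,l}A^{-1}P_{k,l}^\top\big)^{-1}.
\]
The vector $\Gamma_Ax$ minimizes $z^\top Az$ subject to $P_{k,l}z=x$. For symmetric $B$ and $y\in\R^{V_l}$, define
\begin{equation}\label{eq:Phi}
\Phi_{k,l,\rho}(B,y):=\Gamma_A^\top\,T_\rho\big(2A-Ayy^\top A\big)\,\Gamma_A,\qquad A:=T_\rho B.
\end{equation}
If $A$ is not positive definite, set $\Phi_{k,l,\rho}=0$.

\paragraph{Global estimator.} Given levels $k_0>k_1>\dots>k_J=k$ and bandwidths $\rho_j$, let
\[
B_{j+1}:=\Phi_{k_{j+1},k_j,\rho_j}\big(B_j,\,P_{k_j,q}Z\big),\qquad \widehat\Omega_k:=T_{\rho_J}B_J .
\]
All parameters are fixed in Section \ref{sec:newton} and depend only on $d,\Lambda,\gamma,k,q$. The number of steps is $J=O(\log q)$.

\begin{remark}
If $A$ is a fixed matrix within $\epsilon$ of $\Omega_l$, then $2A-AY_lY_l^\top A$ estimates $\Omega_l$ with bias $O(\epsilon^2)$, but each entry has noise of order one. Localization keeps only the entries that matter. Multiplication by $\Gamma_A$ then averages the noise over many cells, and it adds an error of only $O(\epsilon^2)$ because $\Gamma_A$ solves a variational problem. So each step trades resolution for accuracy.
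\end{remark}

\section{Structure of the precision matrices}\label{sec:structure}

We say that we work in \emph{level-$k$ units} after the change of variables $v\mapsto2^{k(1-d/2)}v(2^{-k}\,\cdot)$. It preserves the ellipticity bounds and the energy $\En(v,w)=\int\nabla v\cdot a\nabla w$, and it turns $P_k$ into averaging over unit cubes. We write $\En(v)=\En(v,v)$. In this section we fix a level, use its units, and drop its index.

Extend $y\in\R^V$ by zero to $\Z^d$ and put $\Df y(i,\nu)=y_{i+e_\nu}-y_i$. Extend functions by zero outside $\D$. For $v\in H^1_0$,
\begin{equation}\label{eq:commute}
\Df Pv=\Jm\nabla v,\qquad \Jm g(i,\nu):=\int_{Q_i}\int_0^1g_\nu(x+te_\nu)\,dt\,dx,
\end{equation}
and $\|\Jm\|\le1$ by Jensen's inequality. Let $\Rc g:=-\nabla\Lc^{-1}\dv g$. By duality,
\begin{equation}\label{eq:riesz}
\nabla\Lc^{-1}P^*\Df^\top=\Rc\Jm^* .
\end{equation}
The function $\Psi y:=\Lc^{-1}P^*\Omega y$ minimizes $\En(v)$ subject to $Pv=y$, and it is $\En$-orthogonal to $\ker P$. The functions $\psi_j:=\Psi e_j$ are the gamblets of \cite{Owhadi}. The next two lemmas are variants of known facts and are proved in Appendix \ref{app:A}.

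\begin{lemma}\label{lem:basic}
The following hold uniformly in the level and in $a\in\Ac$.
\begin{enumerate}
\item[(i)] $\|\Df y\|^2\le y^\top\Omega y=\En(\Psi y)\le C\|\Df y\|^2$. In particular, $\|\Df\Sigma\Df^\top\|\le1$.
\item[(ii)] $\|\nabla\Psi y\|_{L^2(Q_j)}^2\le C\sum_{i,\nu}e^{-c|i-j|}|\Df y(i,\nu)|^2$.
\item[(iii)] $|\Omega_{ij}|\le Ce^{-c|i-j|}$ and $|(\Omega\mathbf 1)_i|\le Ce^{-cd_i}$.
\item[(iv)] If $0\le g\le1$ has mean at most $s$ on every cell, then $\int g|\nabla\psi_j|^2\le Cs^c$.
\end{enumerate}
\end{lemma}

Fix $0<\mu<d-2+2\alpha$. For a vector field $g$, define the Morrey norm $\|g\|_{\mathcal M}:=\sup_{x,\,r\ge1}r^{-\mu/2}\|g\|_{L^2(\Ball_r(x))}$. For functions of $(i,\nu)$, use the same definition with the $\ell^2$ norm over $i\in\Ball_r(x)$. The discrete norm dominates the $\ell^\infty$ norm. Being local averages, $\Jm$ and $\Jm^*$ are bounded between the two Morrey spaces.

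\begin{lemma}\label{lem:morrey}
$\|\Rc g\|_{\mathcal M}\le C\|g\|_{\mathcal M}$.
\end{lemma}

We now write symmetric matrices as weighted sums over edges. For $i\in V$, fix $i^\circ\notin V$ with $|i-i^\circ|=d_i$. For a symmetric $B$ and $\tau\in\Z^d\setminus\{0\}$, define
\[
w_\tau(i):=\begin{cases}-B_{i,i+\tau}/2& i,\,i+\tau\in V,\\ (B\mathbf 1)_i& i\in V,\ i+\tau=i^\circ,\\ 0&\text{otherwise,}\end{cases}
\qquad
\|B\|_{*,p}:=\sum_\tau|\tau|^2\|w_\tau\|_{\ell^p},\qquad \|B\|_*:=\|B\|_{*,\infty}.
\]

\begin{lemma}\label{lem:edge}
There is a linear map $W$ with $B=\Df^\top W(B)\Df$ such that, for $p\in\{2,\infty\}$ and $\rho\ge2$:
\begin{enumerate}
\item[(i)] $W(B)$ has norm at most $\|B\|_*$ on $\ell^2$ and on $\mathcal M$. In particular, $\err(\Omega+B,\Omega)\le\|B\|_*$.
\item[(ii)] $\|W(B)g\|_{\ell^p}\le\|B\|_{*,p}\|g\|_{\ell^\infty}$, and $\|W(B)X\|_F\le\|B\|_{*,2}\|X\|_{2\to\infty}$ for every matrix $X$.
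\item[(iii)] $\|T_\rho B\|_{*,p}\le\rho^C\|(B_{ij})_{|i-j|\le\rho}\|_{\ell^p}$.
\item[(iv)] $\|\Omega\|_*\le C$ and $\|T_\rho\Omega-\Omega\|_*\le Ce^{-c\rho}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $y_{i^\circ}=z_{i^\circ}=0$, expanding the products gives
\[
y^\top Bz=\sum_\tau\sum_iw_\tau(i)(y_{i+\tau}-y_i)(z_{i+\tau}-z_i).
\]
Telescoping along a shortest lattice path gives $y_{i+\tau}-y_i=(S_\tau\Df y)(i)$, where $S_\tau$ is a sum of $|\tau|$ signed shifts of single components. Put $W(B)=\sum_\tau S_\tau^\top\diag(w_\tau)S_\tau$. Shifts preserve all the norms involved, which gives (i) and (ii); the bound on $\err$ uses Lemma \ref{lem:basic}(i).

The weights of $T_\rho B$ vanish for $|\tau|>\rho$ and are bounded by $\sum_{j:|i-j|\le\rho}|B_{ij}|$. This gives (iii). By Lemma \ref{lem:basic}(iii), the weights of $\Omega$ are at most $Ce^{-c|\tau|}$. Applying $T_\rho$ removes those with $|\tau|>\rho$ and changes the others by at most $\sum_{j:|i-j|>\rho}|\Omega_{ij}|\le Ce^{-c\rho}$. This gives (iv).
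\end{proof}

Parts (i), (iii) and (iv) show that $T_\rho$ converts entrywise accuracy into accuracy in every direction. This uses the fact that $\Lc$ annihilates constants.

\section{The pilot estimator}\label{sec:pilot}

We regard $B_0$ as a function of the data vector $z\in\R^{V_q}$.

\begin{proposition}\label{prop:pilot}
For every $\epsilon>0$ there are $n,\lambda,\kappa_0$, depending only on $\epsilon,d,\Lambda$, such that the following holds. If $\kappa\ge\kappa_0$ and $k_0+(n+1)\kappa\le q$, then for all $a\in\Ac$ and all $z,z'$,
\[
\|\E B_0(Z)-\Omega_{k_0}\|_{\max}\le\epsilon,\qquad \|B_0(z)-B_0(z')\|_F\le C2^{-d\kappa/2}\|\Df(z-z')\|.
\]
\end{proposition}

We first introduce the effective coefficients. On each cell $Q$ of level $l_t$ and for $p\in\R^d$, let $\chi_{t,p}\in H_0^1(Q)$ solve $\dv(a(p+\nabla\chi_{t,p}))=0$. Define matrix fields by
\[
F_tp:=p+\nabla\chi_{t,p},\qquad b_t:=\Pi_{l_t}(aF_t)=\Pi_{l_t}(F_t^\top aF_t).
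\]
Then $p^\top b_tp$ is the least mean energy in $Q$ among functions with boundary values $p\cdot x$. Hence $I\preceq b_t\preceq\Lambda I$ and $\Pi_{l_t}|F_t|^2\le C$. The defect between consecutive scales is the bounded function
\[
\delta_t^2:=\Pi_{l_t}\big(|F_{t+1}-F_t|^2+|b_{t+1}-b_t|^2\big).
\]

\begin{lemma}\label{lem:carleson}
$\sum_{t\ge0}\Pi_{k_0}\delta_t^2\le C$.
\end{lemma}

\begin{proof}
The function $\chi_{t+1,p}$ is admissible in the problem defining $\chi_{t,p}$. By orthogonality,
\[
N_t:=\Pi_{l_t}b_{t+1}-b_t=\Pi_{l_t}\big[(F_{t+1}-F_t)^\top a(F_{t+1}-F_t)\big]\succeq0 .
\]
Thus $\Pi_{l_t}|F_{t+1}-F_t|^2\le\tr N_t$. Moreover $\Pi_{l_t}|b_{t+1}-b_t|^2=\Pi_{l_t}|b_{t+1}|^2-|b_t|^2-2\tr(b_tN_t)$, and $\tr(b_tN_t)\ge0$. Therefore $\delta_t^2\le\Pi_{l_t}m_{t+1}-m_t$, where $m_t=\tr b_t+|b_t|^2\in[0,C]$. After applying $\Pi_{k_0}$, the sum telescopes.
\end{proof}

Where the defect is small, $a$ acts on solutions like the constant $b_t$.

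\begin{lemma}\label{lem:homog}
In level-$l_t$ units, let $Q$ be a cell of level $l_t$. If $v\in H^1(Q)$ solves $-\dv(a\nabla v)=f\in L^2(Q)$ and $\eta\in C_c^2(Q;\R^d)$, then
\[
\Big|\int_Q\eta\cdot(a-b_t)\nabla v\Big|\le C\|\eta\|_{C^2}\Big((\delta_t+2^{-\kappa})\|\nabla v\|_{L^2(Q)}+2^{-\kappa}\|f\|_{L^2(Q)}\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $v$ has mean zero and that $\eta=\theta p$, with $\theta$ scalar and $p$ a unit vector. Write $\approx$ for equality up to the right-hand side of the lemma. Poincar\'e's inequality on the subcells gives $\|\chi_{t+1,p}\|_{L^2(Q)}\le C2^{-\kappa}$. Testing the equation for $v$ with $\theta\chi_{t+1,p}$ therefore gives $\int\theta\nabla v\cdot a\nabla\chi_{t+1,p}\approx0$. Hence
\begin{align*}
\int\theta\nabla v\cdot(a-b_t)p&\approx\int\theta\nabla v\cdot(aF_{t+1}-b_t)p\approx\int\theta\nabla v\cdot(aF_t-b_t)p\\
&=-\int v\nabla\theta\cdot(aF_t-b_t)p\approx-\int v\nabla\theta\cdot(aF_{t+1}-b_{t+1})p .
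\end{align*}
The equality holds because $(aF_t-b_t)p$ is divergence-free in $Q$. The last two approximations use the definition of $\delta_t$ and $\|v\|_{L^2(Q)}\le C\|\nabla v\|_{L^2(Q)}$. Finally, $aF_{t+1}-b_{t+1}$ has mean zero on each subcell. Applying Poincar\'e's inequality to $v\nabla\theta$ on the subcells shows that the last integral is $\approx0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pilot}]
We assume throughout that $2^\kappa\ge\lambda$.

\emph{Step 1: Lipschitz bound.} Let $Q'$ have level $l_{t+1}$, and put $w=w_{Q',\xi}$ and $\varphi=-\Delta w$. In the units of this level, $\|\varphi\|\le C\lambda$. Since $q\ge l_{t+1}+\kappa$, every $v\in H_0^1$ satisfies
\begin{equation}\label{eq:testfn}
|[\varphi,v]|\le\|\nabla v\|_{L^2(Q')},\qquad |[\varphi-\Pi_q\varphi,v]|\le C\lambda2^{-\kappa}\|\nabla v\|_{L^2(Q')} .
\end{equation}
Taking $v=\Psi_qz$ gives
\begin{equation}\label{eq:frame}
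\sum_{Q'}X_{Q',\xi}(z)^2\le C\|\Df z\|^2 .
\end{equation}
So $z\mapsto(S_{Q,\xi}^{1/2})_{Q,\xi}$ is $C2^{-d\kappa/2}$-Lipschitz from the norm $\|\Df z\|$ to $\ell^2$. Because of the clipping, $\widehat a_t(Q)$ is a $C$-Lipschitz function of $(S_{Q,\xi})_\xi$ and also of $(S^{1/2}_{Q,\xi})_\xi$.

For $a',a''\in\Ac$ with level-$k_0$ gamblets $\psi_i',\psi_j''$, the definition of $\Psi$ gives
\begin{equation}\label{eq:diff}
\Omega_{k_0}(a')_{ij}-\Omega_{k_0}(a'')_{ij}=\int\nabla\psi_i'\cdot(a'-a'')\nabla\psi_j'' .
\end{equation}
Suppose that $a'$ and $a''$ are constant on the cells $Q$ of level $l_t$. By Lemma \ref{lem:basic}(i) and (ii),
\[
\|\Omega_{k_0}(a')-\Omega_{k_0}(a'')\|_F^2\le C\sum_j\|(a'-a'')\nabla\psi_j''\|^2\le C\sum_Q|a'(Q)-a''(Q)|^2 .
\]
Composing these maps and averaging over $t$ proves the Lipschitz bound.

\emph{Step 2: $\widehat a_t$ estimates $b_t$.} Keep $Q'$, $w$, $\varphi$ and the units of Step 1. Let $b$ be the value of $b_{t+1}$ on $Q'$, let $b_\xi=\xi^\top b\xi$, and let $v=\Lc^{-1}\varphi$. Then $\|\nabla v\|\le1$ and
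\[
\int\nabla w\cdot a\nabla v=[\varphi,w]=1,\qquad \int\nabla w\cdot\nabla v=[\varphi,v]=\Var[\varphi,u].
\]
Lemma \ref{lem:homog} with $\eta=\nabla w$ gives $\int\nabla w\cdot b\nabla v=1+O(\lambda^3(\delta_{t+1}+2^{-\kappa}))$.

The derivatives of $w$ in directions orthogonal to $\xi$ are $O(\lambda^{-1})$, and $p:=(b-b_\xi I)\xi$ is orthogonal to $\xi$. Integrating by parts twice,
\[
\int\nabla w\cdot(b-b_\xi I)\nabla v=\int\partial_\xi w\,\partial_pv+O(\lambda^{-1})=\int\partial_pw\,\partial_\xi v+O(\lambda^{-1})=O(\lambda^{-1}).
\]
Together with \eqref{eq:testfn}, this yields
\[
|\E X_{Q',\xi}^2-1/b_\xi|\le C\big(\lambda^{-1}+\lambda^3(\delta_{t+1}+2^{-\kappa})\big).
\]
By \eqref{eq:frame} and Lemma \ref{lem:basic}(i), the covariance matrix of $(X_{Q',\xi})_{Q'}$ has norm at most $C$. Hence $\Var S_{Q,\xi}\le C2^{-d\kappa}$. Also $\Pi_{l_t}|b_{t+1}-b_t|^2\le\delta_t^2$. The inputs $S_{Q,\xi}=1/\xi^\top b_t\xi$ would produce $\widehat a_t=b_t$ exactly, so
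\begin{equation}\label{eq:ahat}
\E|\widehat a_t-b_t|^2\le C\lambda^{-2}+C\lambda^6\big(\Pi_{l_t}\delta_{t+1}^2+\delta_t^2+4^{-\kappa}\big).
\end{equation}

\emph{Step 3: bias.} Apply \eqref{eq:diff} to $\widehat a_t$ and $a$, with gamblets $\widehat\psi_i$ and $\psi_j$. Given $s>0$, fix $\theta\in C_c^\infty((0,1)^d)$ with $0\le\theta\le1$ that equals one outside a set of measure $s$. Let $\theta_t$ be its periodic repetition on the cells of level $l_t$. Split
\[
\widehat a_t-a=(1-\theta_t)(\widehat a_t-a)+\theta_t(\widehat a_t-b_t)+\theta_t(b_t-a).
\]
The first term contributes at most $Cs^c$, by Lemma \ref{lem:basic}(iv). The second contributes at most $C\|(\widehat a_t-b_t)\nabla\psi_j\|$.

For the third, note that on each cell $Q$ of level $l_t$ the function $\widehat\psi_i$ solves an equation with constant coefficients and constant right-hand side. Its partial derivatives solve the homogeneous equation. Interior estimates give $\|\theta_t\nabla\widehat\psi_i\|_{C^2(Q)}\le C_s\|\nabla\widehat\psi_i\|_{L^2(Q)}$ in level-$l_t$ units, where $C_s$ may also depend on $s$. Moreover $\|\Lc\psi_j\|=\|\Omega_{k_0}e_j\|\le C$ in level-$k_0$ units, and this norm only decreases in finer units. We apply Lemma \ref{lem:homog} on each $Q$, with $v=\psi_j$ and $\eta=\theta_t\nabla\widehat\psi_i$, and sum using the Cauchy--Schwarz inequality. The third term contributes at most $C_s(\|\delta_t\nabla\psi_j\|+2^{-\kappa})$.

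Averaging over $t$ and using Jensen's inequality,
\[
\E|(B_0-\Omega_{k_0})_{ij}|\le Cs^c+C\Big(\int g_1|\nabla\psi_j|^2\Big)^{1/2}+C_s\Big(\int g_2|\nabla\psi_j|^2\Big)^{1/2}+C_s2^{-\kappa},
\]
where $g_1=\frac1n\sum_t\E|\widehat a_t-b_t|^2$ and $g_2=\frac1n\sum_t\delta_t^2$. Both functions are bounded by $C$. By \eqref{eq:ahat} and Lemma \ref{lem:carleson},
\[
\Pi_{k_0}g_1\le C\lambda^{-2}+C\lambda^6(n^{-1}+4^{-\kappa}),\qquad \Pi_{k_0}g_2\le C/n .
\]
By Lemma \ref{lem:basic}(iv), the bias is at most $\epsilon$ once we choose $s$ small, then $\lambda$ large, and then $n$ and $\kappa_0$ large.
\end{proof}

\section{Newton iteration across scales}\label{sec:newton}

This section proves Theorem \ref{thm:main}. We first study a single step from level $l$ to level $k<l$, and write $K=2^{l-k}$. The following lemma shows that $\Gamma_A$ spreads energy over many fine cells.

\begin{lemma}\label{lem:spread}
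There is $c_0\in(0,1/2]$ such that $\|A-\Omega_l\|_*\le c_0$ implies
\[
A\succeq\tfrac12\Df^\top\Df,\qquad\|\Df\Gamma_A\|\le C,\qquad\|\Df\Gamma_A\|_{2\to\infty}\le CK^{-\mu/2}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:edge}(i), $\frac12\Omega_l\preceq A\preceq\frac32\Omega_l$. Hence $A_c:=(P_{k,l}A^{-1}P_{k,l}^\top)^{-1}=\Gamma_A^\top A\Gamma_A$ satisfies $\frac12\Omega_k\preceq A_c\preceq\frac32\Omega_k$. The first two claims now follow from Lemma \ref{lem:basic}(i).

Let $\|x\|=1$, $z=\Gamma_Ax$ and $f=A_cx$, so that $Az=P_{k,l}^\top f$. Write $f=\Df^\top g$ with $g=\Df(\Df^\top\Df)^{-1}f$. Then $\|g\|^2\le Cf^\top\Sigma_kf\le C$. With $W=W(A-\Omega_l)$,
\[
z=\Sigma_l\big(P_{k,l}^\top f-\Df^\top W\Df z\big)=P_l\Lc^{-1}\big(P_k^*\Df^\top g-P_l^*\Df^\top W\Df z\big).
\]
By \eqref{eq:commute} and \eqref{eq:riesz}, in level-$l$ units this gives
\[
\Df z=\Jm\Rc\,(G-\Jm^*W\Df z),\qquad G:=K^{-d/2}(\Jm^*g)(\cdot/K).
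\]
We have $\|G\|\le C$ and $\|G\|_{L^\infty}\le CK^{-d/2}$. Since $\mu\le d$,
\[
\|G\|_{\mathcal M}\le C\sup_{r}r^{-\mu/2}\min\{1,(r/K)^{d/2}\}\le CK^{-\mu/2}.
\]
Lemmas \ref{lem:morrey} and \ref{lem:edge}(i) give $\|\Df z\|_{\mathcal M}\le CK^{-\mu/2}+Cc_0\|\Df z\|_{\mathcal M}$. For small $c_0$ we conclude that $\|\Df z\|_{\ell^\infty}\le CK^{-\mu/2}$.
\end{proof}

For $\epsilon\le1/2$, let $\rho(\epsilon):=\lceil C_0\log(1/\epsilon)\rceil\ge2$. By Lemma \ref{lem:edge}(iv), we can choose $C_0$ so that $\|T_{\rho(\epsilon)}\Omega_l-\Omega_l\|_*\le\epsilon^2$ for all $l$ and $a$.

\begin{proposition}\label{prop:step}
Let $\epsilon$ be below a sufficiently small constant, $\rho=\rho(\epsilon)$ and $\Phi=\Phi_{k,l,\rho}$. Define the convex sets
\[
\mathcal B=\{B\text{ symmetric}:\|B-\Omega_l\|_{\max}\le3\epsilon\},\qquad\mathcal Y=\{y:\|\Df y\|_{\ell^\infty}\le2q\}.
\]
For deterministic $B,B'\in\mathcal B$ and $y,y'\in\mathcal Y$:
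\begin{enumerate}
\item[(i)] $\|\E\Phi(B,Y_l)-\Omega_k\|\le\rho^C\epsilon^2$;
\item[(ii)] $\|\Phi(B,y)-\Phi(B',y)\|\le\rho^Cq^2\|B-B'\|_{\max}$;
\item[(iii)] $\|\Phi(B,y)-\Phi(B',y')\|_F\le\rho^Cq^2K^{-\mu/2}\big(\|B-B'\|_F+\|\Df(y-y')\|\big)$.
\end{enumerate}
Moreover, $\|\Phi(B,y)\|\le\rho^C(1+\|\Df y\|_{\ell^\infty}^2)$ for $B\in\mathcal B$ and all $y$.
\end{proposition}

\begin{proof}
Let $A=T_\rho B$, $E=A-\Omega_l$ and $\Gamma=\Gamma_A$. By Lemma \ref{lem:edge}(iii), $\|E\|_*\le\rho^C\epsilon$. This is at most $c_0$ for small $\epsilon$, so Lemma \ref{lem:spread} applies.

\emph{Bias.} We have $\E[2A-AY_lY_l^\top A]=\Omega_l-E\Sigma_lE$. Since $\|\Df\Sigma_l\Df^\top\|\le1$,
\[
\|E\Sigma_lE\|_{\max}\le\|\Df^\top W(E)\,\Df\Sigma_l\Df^\top\,W(E)\Df\|\le C\|E\|_*^2 .
\]
By Lemma \ref{lem:edge}(iii), $\E\,T_\rho(2A-AY_lY_l^\top A)=\Omega_l+E'$ with $\|E'\|_*\le\rho^C\epsilon^2$. Consequently $\|\Gamma^\top E'\Gamma\|\le\rho^C\epsilon^2$.

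Let $X=\Gamma-\Gamma_{\Omega_l}$. Since $P_{k,l}X=0$, we have $X^\top\Omega_l\Gamma_{\Omega_l}=0$ and $X^\top A\Gamma=0$. Therefore
\[
\Gamma^\top\Omega_l\Gamma-\Omega_k=X^\top\Omega_lX=-X^\top E\Gamma .
\]
The second equality gives $\|\Df X\|\le C\|E\|_*$, and then $\|X^\top\Omega_lX\|\le C\|E\|_*^2$. This proves (i).

\emph{Derivatives.} Put $z=Ay$ and $N=T_\rho(2A-zz^\top)$. By Lemma \ref{lem:edge}, $\|z\|_{\ell^\infty}\le C\|\Df y\|_{\ell^\infty}$ and $\|N\|_*\le\rho^C(1+\|\Df y\|_{\ell^\infty}^2)$. This proves the final claim.

Now differentiate along a segment in $\mathcal B\times\mathcal Y$, and denote derivatives by dots. For $p\in\{2,\infty\}$, let $\|\dot B\|_{\ell^p}$ be the entrywise norm. Using $\dot z=\dot Ay+A\dot y$ and Lemma \ref{lem:edge}, we obtain in turn
\begin{gather*}
\|\dot A\|_{*,p}\le\rho^C\|\dot B\|_{\ell^p},\qquad \|\dot z\|_{\ell^p}\le Cq\|\dot A\|_{*,p}+C\|\Df\dot y\|_{\ell^p},\\
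\|\dot N\|_{*,p}\le\rho^Cq^2\big(\|\dot B\|_{\ell^p}+\|\Df\dot y\|_{\ell^p}\big).
\end{gather*}
The last bound holds because the entries of $\dot zz^\top$ with $|i-j|\le\rho$ have $\ell^p$ norm at most $\rho^C\|\dot z\|_{\ell^p}\|z\|_{\ell^\infty}$.

Differentiating $P_{k,l}\Gamma=I$ and $A\Gamma=P_{k,l}^\top A_c$ gives $\dot\Gamma^\top A\dot\Gamma=-\dot\Gamma^\top\dot A\Gamma$. Hence $\|\Df\dot\Gamma x\|\le2\|W(\dot A)\Df\Gamma x\|$ for all $x$. From $\Phi=(\Df\Gamma)^\top W(N)\Df\Gamma$ we deduce, in both the spectral and the Frobenius norm,
\[
\|\dot\Phi\|_\bullet\le C\|W(\dot N)\Df\Gamma\|_\bullet+\rho^Cq^2\|W(\dot A)\Df\Gamma\|_\bullet .
\]
In the spectral norm, with $\dot y=0$ and $p=\infty$, Lemma \ref{lem:edge}(i) gives (ii). In the Frobenius norm, with $p=2$, Lemma \ref{lem:edge}(ii) and the bound on $\|\Df\Gamma\|_{2\to\infty}$ give (iii).
\end{proof}

Part (i) concerns a deterministic $B$, whereas $B_j$ is computed from the same realization as $Y_{k_j}$. We resolve this with part (iii), by making the fluctuations of $B_j$ smaller than the square of its error bound. To that order, $B_j$ can then be replaced by a deterministic matrix.

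\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Parameters.} Choose $\mu<d-2+2\alpha$, $\beta\in(1,2)$ and $\gamma_1>\gamma$ such that
\[
\varrho:=\frac{2\gamma_1}{\mu}\cdot\frac{\beta+1}{\beta-1}<1 .
\]
This is possible because $\gamma<(d-2+2\alpha)/6$. Let $\epsilon_*$ be a small constant, fixed below. Take $n$ and $\lambda$ from Proposition \ref{prop:pilot} with accuracy $\epsilon_*^\beta$. We assume throughout that $q$ is large. Define
\[
\epsilon_J=(h/H)^{\gamma_1},\qquad\epsilon_{j+1}=\epsilon_j^\beta,\qquad\rho_j=\rho(\epsilon_j),
\]
where $J$ is determined by $\epsilon_0\in(\epsilon_*^\beta,\epsilon_*]$. Then $1\le J\le C\log q$ and $\rho_j\le Cq$. Put $\eta_j=\epsilon_j^2$ for $j<J$, and $\eta_J=\epsilon_J$. The levels are
\[
k_J=k,\qquad k_{j-1}=k_j+\kappa+\Big\lceil\frac2\mu\log_2\frac1{\eta_j}\Big\rceil .
\]
Summing a geometric series gives $k_0-k\le\varrho(q-k)+J(\kappa+1)$. Since $J\kappa=O(\log^3q)$ and $q-k\ge\log^4q$, we have $k_0+(n+1)\kappa\le q$.

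\emph{Auxiliary maps.} Let $\Phi_j,\mathcal B_j,\mathcal Y_j$ be as in Proposition \ref{prop:step}, for accuracy $\epsilon_j$ and the step from $k_j$ to $k_{j+1}$. Let $\pi_j$ project onto $\mathcal B_j$ in the norm $\|\cdot\|_F$, and let $\pi_j'$ project onto $\mathcal Y_j$ in the norm $\|\Df\cdot\|$. Both maps are $1$-Lipschitz. Define
\[
\widetilde B_0=B_0,\qquad\widetilde B_{j+1}(z)=\Phi_j\big(\pi_j\widetilde B_j(z),\,\pi_j'P_{k_j,q}z\big).
\]
These maps depend on $a$ and are used only in the analysis. We prove by induction that
\begin{equation}\label{eq:induction}
\|\widetilde B_j(z)-\widetilde B_j(z')\|_F\le q^{-4}\eta_j\|\Df(z-z')\|,\qquad\|\E\widetilde B_j(Z)-\Omega_{k_j}\|_{\max}\le\epsilon_j .
\end{equation}
For $j=0$ this follows from Proposition \ref{prop:pilot}, since $2^{-\kappa}$ decays faster than every power of $q$.

Suppose that \eqref{eq:induction} holds for $j$, and put $\bar B_j=\E\widetilde B_j(Z)$. Since $\|\Df\Sigma_q^{1/2}\|\le1$, each entry of $\widetilde B_j(Z)$ is a $q^{-4}\eta_j$-Lipschitz function of a standard Gaussian vector. The entries of $\Df Y_{k_j}$ have variance at most one. Gaussian concentration and a union bound over at most $2^{Cq}$ entries show that the event
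\[
\mathcal O_j:=\big\{\|\widetilde B_j(Z)-\bar B_j\|_{\max}\le q^{-3}\eta_j,\ \ \|\Df Y_{k_j}\|_{\ell^\infty}\le q\big\}
\]
has probability at least $1-e^{-q^2/3}$.

\emph{Induction step.} Let $j<J$. By \eqref{eq:commute} and Lemma \ref{lem:basic}(i),
\begin{equation}\label{eq:restrict}
\|\Df P_{k_j,q}z\|\le\|\nabla\Psi_qz\|\le C\|\Df z\| .
\end{equation}
By Proposition \ref{prop:step}(iii) and the choice of levels, $\widetilde B_{j+1}$ has Lipschitz constant at most $q^C2^{-\mu\kappa/2}\eta_{j+1}\le q^{-4}\eta_{j+1}$. This is the first part of \eqref{eq:induction}.

On $\mathcal O_j$ both projections act as the identity, and Proposition \ref{prop:step}(ii) gives
\[
\|\widetilde B_{j+1}(Z)-\Phi_j(\bar B_j,Y_{k_j})\|\le\rho_j^Cq^2\cdot q^{-3}\epsilon_j^2 .
\]
By the last claim of that proposition, the norms of both matrices have second moment at most $q^C$. So the complement of $\mathcal O_j$ contributes at most $q^Ce^{-q^2/6}$ to the expected difference. This is less than $\epsilon_j^2$, because $\epsilon_j\ge2^{-\gamma_1q}$. Proposition \ref{prop:step}(i), applied to $\bar B_j$, now yields
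\[
\|\E\widetilde B_{j+1}(Z)-\Omega_{k_{j+1}}\|_{\max}\le\rho_j^C\epsilon_j^2 ,
\]
with $C$ independent of $j$ and $\epsilon_*$. We fix $\epsilon_*$ so that, for all $\epsilon\le\epsilon_*$, Proposition \ref{prop:step} applies and $\rho(\epsilon)^C\epsilon^2\le\epsilon^\beta$. This closes the induction.

\emph{Conclusion.} The event $\bigcap_{j\le J}\mathcal O_j$ has probability at least $1-e^{-q^2/4}$. On it, let $z=Z+e$ with $\|e\|\le1$. By \eqref{eq:induction} and \eqref{eq:restrict}, for all $j$,
\[
\|\widetilde B_j(z)-\Omega_{k_j}\|_{\max}\le3\epsilon_j,\qquad\|\Df P_{k_j,q}z\|_{\ell^\infty}\le2q .
\]
Thus no projection is active, and $\widetilde B_j(z)=B_j(z)$ for all $j$. By Lemma \ref{lem:edge},
\[
\err(\widehat\Omega_k(z),\Omega_k)\le\|T_{\rho_J}B_J(z)-\Omega_k\|_*\le\rho_J^C(h/H)^{\gamma_1}\le(h/H)^\gamma .
\]
The last step uses $\rho_J\le C\log(H/h)$ and $H/h\ge2^{\log^4q}$. The bandwidth of $\widehat\Omega_k$ is $\rho_J$.
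\end{proof}

\section{Proofs of the lower bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We compare $a$ with $a'=a+tb\in\Ac$, where $0<t\le\min\{1,\Lambda-1\}$ and the field $0\preceq b\preceq I$ is supported in $m$ cells of level $q$. Write $\|g\|_b^2=\int g\cdot bg$, and mark objects associated with $a'$ by a prime.

By the variational characterization of $\Omega_q$, the eigenvalues $x_i$ of $\Sigma_q(\Omega_q'-\Omega_q)$ lie in $[0,t]$, and
\[
\sum_ix_i\le t\,\E\|\nabla\Psi_qZ\|_b^2\le Ctm .
\]
The last step uses Lemma \ref{lem:basic}(i) and (ii). The Kullback--Leibler divergence between the two laws of $Z$ is $\frac12\sum(x_i-\log(1+x_i))\le Ct^2m$. We take $t=c\,m^{-1/2}$ with $c$ small. By Pinsker's inequality, every test then errs with probability at least $1/4$ under one of the two laws.

Let $\psi=\Psi_ky$. For $v\in\ker P_k$,
\[
\En'(\psi+v)=\En(\psi)+\En(v)+t\|\nabla\psi+\nabla v\|_b^2\ge\En(\psi)+\tfrac t2\|\nabla\psi\|_b^2 .
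\]
Hence $y^\top\Omega_k'y\ge(1+\sigma)y^\top\Omega_ky$, where $\sigma=t\|\nabla\psi\|_b^2/(2\En(\psi))\le1$. No matrix has loss below $\sigma/4$ for both $\Omega_k$ and $\Omega_k'$. It remains to make $\sigma$ large.

First take $a=I$, and let $b$ be $I$ times the indicator of two adjacent cells $Q_i,Q_j$ of level $k$. Then $m=2(H/h)^d$. For $\psi=\psi_i$ we have $\En(\psi)\le C$, and $\|\nabla\psi\|_b\ge1$ by \eqref{eq:commute}. Thus $\sigma\ge c(h/H)^{d/2}$.

For $d=2$ we also use the example of Meyers \cite{Meyers}. In polar coordinates $(r,\vartheta)$ about the center of $\D$, take
\[
a=\Lambda e_re_r^\top+e_\vartheta e_\vartheta^\top,\qquad b=e_\vartheta e_\vartheta^\top\mathbf 1_{\{r<h\}} .
\]
Then $m=4$, and $r^\alpha\cos\vartheta$ is a solution for $\alpha=\Lambda^{-1/2}$. Let $R=C_1H$ with $C_1$ a large constant, and choose $k_*$ so that $R\le1/2$. Let $v_0=\omega(r/R)(r/R)^\alpha\cos\vartheta$, where $\omega$ is smooth, equals one on $[0,1/2]$ and vanishes near $[1,\infty)$. Then $f=\Lc v_0$ is supported in $\{R/2\le r\le R\}$ and $\|f\|\le C/R$.

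The function $\psi=\Lc^{-1}\Pi_kf$ lies in the range of $\Psi_k$. It satisfies $\|\nabla(\psi-v_0)\|\le CH\|f\|\le C/C_1$, so $\En(\psi)\le C$. In $\{r<R/4\}$ it solves the homogeneous equation and has finite energy. Its $\cos\vartheta$ Fourier mode there is therefore $A(r/R)^\alpha\cos\vartheta$, with $|A-1|\le C/C_1\le1/2$. Orthogonality of the modes gives $\|\nabla\psi\|_b^2\ge c(h/R)^{2\alpha}$. Thus $\sigma\ge c(h/H)^{2\alpha}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:impossible}]
Take a nonzero $b\in C_c^\infty(\D)$ with $|b|\le1$, and use subscripts for partial derivatives. Compare $\int|\nabla^2v|^2$ with
\[
\int|\nabla^2v|^2+\int b\,(v_{11}v_{22}-v_{12}^2).
\]
The second form is uniformly elliptic, since $|v_{11}v_{22}-v_{12}^2|\le\frac12|\nabla^2v|^2$. Integration by parts gives
\[
\int b\,(v_{11}v_{22}-v_{12}^2)=\int\big(b_{12}v_1v_2-\tfrac12b_{11}v_2^2-\tfrac12b_{22}v_1^2\big).
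\]
So the two forms differ by a nonzero form bounded by a multiple of $\|\nabla v\|^2$. By Poincar\'e's inequality on small cubes and the min-max principle, the $n$th singular value of the difference, relative to the first form, is $O(n^{-2/d})$. This sequence is square summable for $d\le3$. The Feldman--H\'ajek theorem \cite{Bogachev} states that two centered Gaussian measures are equivalent when their Cameron--Martin norms are equivalent and the corresponding forms differ by a Hilbert--Schmidt operator. This proves the first claim. The same eigenvalue bound holds for $\|v\|^2$ relative to $\|\nabla v\|^2$, which proves the second.
\end{proof}

\section{Conclusions, discussion, and future directions}\label{sec:conclusions}

For precision operators $-\dv(a\nabla)$, resolution can replace replication. One realization determines the coarse-scale precision matrix in every direction and at a polynomial rate, with no smoothness, stationarity or scale separation.

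We have not determined the exact minimax exponent. Part of the gap comes from forcing the fluctuations of each iterate below the square of its error bound. Another part comes from \eqref{eq:DGN}, which describes the worst concentration of energy rather than its typical size. We have also not optimized the constants or the computational cost.

A second question is which higher-order models can be learned from one realization. Proposition \ref{prop:impossible} shows that the full fourth-order class cannot, while Corollary \ref{cor:points} gives smooth models that can. The Whittle--Mat\'ern operators $(\Lc_a+V)^2$ with rough $a$ are covered by neither result, and they are a natural next case.

\begin{thebibliography}{99}\small
\bibitem{AR} R. Altmeyer and M. Rei\ss, Nonparametric estimation for linear SPDEs from local measurements, \emph{Ann. Appl. Probab.} 31 (2021).
\bibitem{AC} E. Anderes and S. Chatterjee, Consistent estimates of deformed isotropic Gaussian random fields on the plane, \emph{Ann. Statist.} 37 (2009).
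\bibitem{AS} S. Armstrong and C. Smart, Quantitative stochastic homogenization of convex integral functionals, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016).
\bibitem{BM} J. Besag and D. Mondal, First-order intrinsic autoregressions and the de Wijs process, \emph{Biometrika} 92 (2005).
\bibitem{Bogachev} V. I. Bogachev, \emph{Gaussian Measures}, AMS, 1998.
\bibitem{CMP} A. Caiazzo, R. Maier and D. Peterseim, Reconstruction of quasi-local numerical effective models from low-resolution measurements, arXiv:2005.01424.
\bibitem{CS} J. Chen and D. Sanz-Alonso, Precision and Cholesky factor estimation for Gaussian processes, arXiv:2412.08820.
\bibitem{CS2} J. Chen and D. Sanz-Alonso, Convergence rates for learning pseudo-differential operators, arXiv:2601.04473.
\bibitem{DM} G. Dal Maso and L. Modica, Nonlinear stochastic homogenization and ergodic theory, \emph{J. Reine Angew. Math.} 368 (1986).
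\bibitem{DMRGA} C. Derrickson, A. Montoison, V. Rao, C. J. Geoga and M. Anitescu, Fast nonparametric estimation of sparse precision matrices with a priori sparsity structure, arXiv:2611.03462.
\bibitem{EM} A. Edelman and W. F. Mascarenhas, On Parlett's matrix norm inequality for the Cholesky decomposition, \emph{Numer. Linear Algebra Appl.} 2 (1995).
\bibitem{FLSR} G.-A. Fuglstad, F. Lindgren, D. Simpson and H. Rue, Exploring a new class of non-stationary spatial Gaussian random fields with varying local anisotropy, \emph{Statist. Sinica} 25 (2015).
\bibitem{GP} D. Gallistl and D. Peterseim, Computation of quasi-local effective diffusion tensors and connections to the mathematical theory of homogenization, \emph{Multiscale Model. Simul.} 15 (2017).
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
\bibitem{HHKS} H. Harbrecht, L. Herrmann, K. Kirchner and C. Schwab, Multilevel approximation of Gaussian random fields: covariance compression, estimation and spatial prediction, arXiv:2103.04424.
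\bibitem{JG} J. Jankov\'a and S. van de Geer, Confidence intervals for high-dimensional inverse covariance estimation, \emph{Electron. J. Stat.} 9 (2015).
\bibitem{KK} B. Kidd and M. Katzfuss, Bayesian nonstationary and nonparametric covariance estimation for large spatial data, \emph{Bayesian Anal.} 17 (2022).
\bibitem{MP} A. M\aa lqvist and D. Peterseim, Localization of elliptic multiscale problems, \emph{Math. Comp.} 83 (2014).
\bibitem{Meyers} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963).
\bibitem{MT} F. Murat and L. Tartar, $H$-convergence, in \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997.
\bibitem{Owhadi} H. Owhadi, Multigrid with rough coefficients and multiresolution operator decomposition from hierarchical information games, \emph{SIAM Rev.} 59 (2017).
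\bibitem{PS} G. A. Pavliotis and A. M. Stuart, Parameter estimation for multiscale diffusions, \emph{J. Stat. Phys.} 127 (2007).
\bibitem{PiSp} L. C. Piccinini and S. Spagnolo, On the H\"older continuity of solutions of second order elliptic equations in two variables, \emph{Ann. Scuola Norm. Sup. Pisa} 26 (1972).
\bibitem{SO} F. Sch\"afer and H. Owhadi, Sparse recovery of elliptic solvers from matrix-vector products, \emph{SIAM J. Sci. Comput.} 46 (2024).
\bibitem{SSO} F. Sch\"afer, T. J. Sullivan and H. Owhadi, Compression, inversion, and approximate PCA of dense kernel matrices at near-linear computational complexity, \emph{Multiscale Model. Simul.} 19 (2021).
\bibitem{Stein} M. L. Stein, \emph{Interpolation of Spatial Data}, Springer, 1999.
\bibitem{Zhang} H. Zhang, Inconsistent estimation and asymptotically equal interpolations in model-based geostatistics, \emph{J. Amer. Statist. Assoc.} 99 (2004).
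\end{thebibliography}

\appendix
\section{Proofs in Section \ref{sec:structure}}\label{app:A}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
Let $\mathsf b_i\in C_c^\infty(Q_i)$ be translates of a fixed function of mean one. Let $\Rm_0y$ be the continuous piecewise multilinear function that vanishes on $\partial\D$ and equals, at each interior vertex, the mean of $y$ over the adjacent cells. Put $\Rm y=\Rm_0y+\sum_i(y-P\Rm_0y)_i\mathsf b_i$. Then $P\Rm y=y$, and $\|\nabla\Rm y\|_{L^2(Q_i)}$ is at most $C$ times the largest value of $|\Df y|$ within distance $C$ of $i$. The upper bound in (i) follows, and the lower bound follows from \eqref{eq:commute}.

For (ii), let $z=\Rm y-\Psi y\in\ker P$. Then $\En(z,z')=\En(\Rm y,z')$ for all $z'\in\ker P$. Let $\omega(x)=e^{-\sigma\|x-x_j\|}$, where $x_j$ is the center of $Q_j$ and $0<\sigma\le1$. Take
\[
z'=\omega^2z-\sum_i(P(\omega^2z))_i\,\mathsf b_i .
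\]
Since $z$ has mean zero on each cell, Poincar\'e's inequality gives $\|\omega^{-1}(\nabla z'-\omega^2\nabla z)\|\le C\sigma\|\omega\nabla z\|$. Hence
\[
\|\omega\nabla z\|^2\le C\|\omega\nabla\Rm y\|\,\|\omega\nabla z\|+C\sigma\|\omega\nabla z\|^2 .
\]
For small $\sigma$ we obtain $\|\omega\nabla\Psi y\|\le C\|\omega\nabla\Rm y\|$, which implies (ii).

Part (iii) follows from (ii) and the identities $\Omega_{ij}=\En(\psi_i,\psi_j)$ and $(\Omega\mathbf 1)_i=\En(\psi_i,\Psi\mathbf 1)$, because $\Df\mathbf 1$ is supported on boundary edges.

For (iv) we use Meyers' theorem \cite{Meyers}: there is $p>2$ such that $\Rc$ has norm at most $C$ on $L^p$. On the cube this follows from the interior estimate by odd reflection, and the bound is invariant under dilations. As in the proof of Lemma \ref{lem:spread}, $\Omega e_j=\Df^\top g'$ with $\|g'\|\le C$. By \eqref{eq:riesz}, $\|\nabla\psi_j\|_{L^p}\le C\|\Jm^*g'\|_{L^p}\le C$. Interpolating with (ii) gives $\|\nabla\psi_j\|_{L^{p'}(Q_i)}\le Ce^{-c|i-j|}$ for $p'=(2+p)/2$. H\"older's inequality on each cell and summation over $i$ prove (iv).
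\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:morrey}]
Let $L$ be the side of $\D$ in the current units, and let $\nabla v=\Rc g$. Extend $v$ to $\R^d$ by odd reflections, and reflect $a$ and $g$ accordingly. Then $\dv(a\nabla v)=\dv g$ in $\R^d$. Moreover $\|g\|_{L^2(\Ball_R)}\le CR^{\mu/2}\|g\|_{\mathcal M}$ for $1\le R\le L$, where the Morrey norm is that of the original field.

Fix a center and put $m(R)=R^{-\mu/2}\|\nabla v\|_{L^2(\Ball_R)}$. Let $v'$ solve the homogeneous equation in $\Ball_R$ with the boundary values of $v$. Then $\|\nabla(v-v')\|_{L^2(\Ball_R)}\le\|g\|_{L^2(\Ball_R)}$. Applying \eqref{eq:DGN} to $v'$ gives, for $0<\sigma<1$ and $1\le R\le L$,
\[
m(\sigma R)\le C\sigma^{(d-2+2\alpha-\mu)/2}m(R)+C\sigma^{-\mu/2}\|g\|_{\mathcal M}.
\]
Choose $\sigma$ so that the first coefficient is at most $1/2$. The energy estimate $\|\nabla v\|_{L^2(\D)}\le\|g\|_{L^2(\D)}$ gives $m(L)\le C\|g\|_{\mathcal M}$. Iterating from $R=L$, we obtain $m(R)\le C\|g\|_{\mathcal M}$ for $1\le R\le L$. The energy estimate also covers the radii $R>L$.
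\end{proof}

\section{Proofs of the corollaries}\label{app:B}

\begin{proof}[Proof of Corollary \ref{cor:uses}]
We may assume $\epsilon\le1/2$ by enlarging $q_0$. Inversion gives $(1+\epsilon)^{-1}\Sigma_k\preceq\widehat\Sigma_k\preceq(1-\epsilon)^{-1}\Sigma_k$. A conditional variance is the minimum of the covariance form over an affine subspace, so (i) follows.

By \cite[Theorem 3.1]{EM}, the Cholesky factor of a positive definite $m\times m$ matrix $I+E$ is within $(2\log_2m+4)\|E\|$ of $I$. Applying this to $U^{-1}\widehat\Omega_kU^{-\top}$ gives (ii).

The Kullback--Leibler divergence in (iii) is at most $CH^{-d}\epsilon^2$, and Pinsker's inequality applies.

Finally, $H^4P_k^*\Sigma_kP_k=\Pi_k\Lc^{-1}\Pi_k$. This operator is within $C\epsilon$ of $\widehat G$ by (i), and within $CH$ of $\Lc^{-1}$ by Poincar\'e's inequality. This gives (iv).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:points}]
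Fix $0<\nu<\min\{1,2m+1-d/2\}$. Since $\Lc^{-1}\preceq(-\Delta)^{-1}$, expansion in the sine basis gives $\E|X(x)-X(x')|^2\le C\|x-x'\|^{2\nu}$. The nearest-neighbor interpolant $\widetilde X$ of the data therefore satisfies $\E\|X-\widetilde X\|^2\le C\mathsf h^{2\nu}$.

Let $\mathsf S$ be the spectral projection of $-\Delta$ onto eigenvalues at most $\omega=2^{q(d+3)}$, and put $\widetilde Z=P_q(-\Delta)^m\mathsf S\widetilde X$. Then
\[
Z-\widetilde Z=P_q(I-\mathsf S)u+P_q(-\Delta)^m\mathsf S(X-\widetilde X).
\]
Each of the $2^{qd}$ functionals in $P_q$ has $L^2$ norm $2^q$, and they are orthogonal. Hence
\[
\E\|Z-\widetilde Z\|^2\le C2^{q(d+2)}\omega^{-1}+C4^q\omega^{2m}\mathsf h^{2\nu}\le C2^{-q}
\]
for $q=\lfloor c\log(1/\mathsf h)\rfloor$ with $c$ small. So $\|Z-\widetilde Z\|\le1$ with probability at least $1-C2^{-q}$. Compute $\widehat G$ from $\widetilde Z$ as in Corollary \ref{cor:uses}(iv). By the stability in Theorem \ref{thm:main}, the operator $(-\Delta)^{-m}\widehat G(-\Delta)^{-m}$ has the stated accuracy.
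\end{proof}

\begin{proof}[Proof of Remark \ref{rem:potential}]
At every level, the variational characterization gives $0\le y^\top(\Omega^V-\Omega)y\le\Lambda\|\Psi y\|_{L^2(\D)}^2$. By the min-max principle, the ordered eigenvalues of $\Sigma_q(\Omega_q^V-\Omega_q)$ satisfy $0\le x_i\le Ci^{-2/d}$. The likelihood ratio of $Z$ with respect to the model $V=0$ has second moment
\[
\prod_i\frac{1+x_i}{\sqrt{1+2x_i}}\le\exp\Big(\frac12\sum_ix_i^2\Big)\le C .
\]
By the Cauchy--Schwarz inequality, the event of Theorem \ref{thm:main} still has probability at least $1-Ce^{-q^2/8}$. Poincar\'e's inequality on the cells gives $\|\Psi_ky\|_{L^2(\D)}\le CH\|y\|$, so $\|\Omega_k^V-\Omega_k\|\le CH^2$. Since $\|\Omega_k^V\|\ge\|\Omega_k\|\ge1$, the claim follows.
\end{proof}

\end{document}
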